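\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{\bf An elementary proof of the uniqueness of\\
K\"uhnel's triangulated sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\medskip
\noindent{\bf Abstract}
\medskip

{\small Let $S^{1,d-1}(0)$ and $S^{1,d-1}(1)$ be the orientable and the
non-orientable $S^{d-1}$-bundle over the circle, $d\geq 2$. Bagchi and Datta
proved that, for $d\geq 3$, $(a)$ a triangulated closed $d$-manifold which is
not simply connected has at least $2d+3$ vertices, and $(b)$ only K\"uhnel's
complex $K^d_{2d+3}$ attains this bound. They deduced that $(c)$ this complex
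is the only vertex-minimal triangulation of $S^{1,d-1}(\varepsilon)$ when
$\varepsilon\equiv d \pmod 2$, while $(d)$ the other bundle has several
vertex-minimal triangulations, with $2d+4$ vertices. Their proof of $(b)$, like
the other proofs we know of, goes through the equality case of the Lower Bound
Theorem or of a refinement of it. We give a short proof of $(a)$ and $(b)$,
valid for all normal pseudomanifolds, from Van Kampen's theorem and counting.
It needs no lower bound theorem, duality, handle deletion or stacked spheres,
and it treats all $d\geq 3$ alike. The idea is to look at the $(d+2)$-sets of
vertices which induce simply connected subcomplexes. By the pigeonhole
principle, each such set meets two others in a single vertex. This yields a
cycle of such sets, and a parity argument turns the cycle into K\"uhnel's
cyclic labelling. The known examples needed for $(c)$ and $(d)$ are included,
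with proofs.}

\medskip
\hrule

\section{Preliminaries}

Simplicial complexes are finite, and faces are regarded as sets of vertices.
Connected spaces are understood to be non-empty, and manifolds and simply
connected spaces to be connected. For a complex $X$, we write $V(X)$ for its
vertex set and $X[A]$ for the {\em induced subcomplex}, consisting of the faces
contained in the set $A$. The {\em link} $\lk(\tau)$ of a face $\tau$ consists
of the faces $\alpha$ disjoint from $\tau$ with $\alpha\cup\tau\in X$. Its
number of vertices is the {\em degree} of $\tau$. The complex of proper subsets
of a set $B$ is denoted by $\partial B$, and the cone with apex $x$ over a
complex $L$ by $x*L$. We shorten $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$
and $S-x$.

\begin{defn}
For $d\geq 1$, a {\em normal $d$-pseudomanifold} is a connected complex in
which all facets (maximal faces) have dimension $d$, every $(d-1)$-face lies in
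exactly two facets, and every face of dimension at most $d-2$ has a connected
link.
\end{defn}

Every triangulation of a closed $d$-manifold, combinatorial or not, is a normal
$d$-pseudomanifold, since its links have the homology of spheres. We use three
standard facts about a normal $d$-pseudomanifold $X$.
\begin{enumerate}
\item[(N1)] The link of a face of dimension $k\leq d-2$ is a normal
$(d-k-1)$-pseudomanifold. For $k=d-2$ it is a cycle.
\item[(N2)] $X$ has at least $d+2$ vertices. If it has exactly $d+2$, then
$X=\partial V(X)$.
\item[(N3)] No proper subcomplex of $X$ is a normal $d$-pseudomanifold.
\end{enumerate}
The first is immediate from the definition, and the second follows by looking
at one facet and its $d+1$ neighbours. For the third, induction on $d$ through
vertex links shows that any two facets are joined by a chain of facets in which
consecutive members share a $(d-1)$-face. A normal $d$-pseudomanifold inside
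$X$ which contains one member of such a chain contains the next.

\section{Missing facets}

The two lemmas of this section contain the topology needed for the uniqueness
proof.

\begin{lemma}\label{glue}
Let $S$ be a set of vertices of a complex $X$, and let $x,y$ be distinct
vertices outside $S$. Suppose that $X[S]$ is connected, that $X[S+x]$ and
$X[S+y]$ are simply connected, and that $X[S+x+y]$ is not simply connected.
Then $xy$ is an edge, and its link has no vertex in $S$.
\end{lemma}

\begin{proof}
By Van Kampen's theorem, $Y=X[S+x]\cup X[S+y]$ is simply connected. The faces
of $X[S+x+y]$ outside $Y$ are those containing both $x$ and $y$. So $xy$ is an
edge, and it is the only edge of $X[S+x+y]$ outside $Y$. If $xys$ were a
triangle with $s\in S$, then replacing $xy$ by the path $x,s,y$ would deform
every edge loop of $X[S+x+y]$ into $Y$, a contradiction.
\end{proof}

\begin{defn}
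A {\em missing facet} of a $d$-dimensional complex $X$ is a set $B$ of $d+1$
vertices such that $X[B]=\partial B$.
\end{defn}

\begin{lemma}\label{delete}
Let $X$ be a normal $d$-pseudomanifold with $V(X)=A\sqcup B$. Suppose that
$\#B\leq d+1$ and that $B$ is not a missing facet. Then $X[A]$ is connected
and, if $d\geq 2$, the map $\pi_1(X[A])\to\pi_1(X)$ is onto.
\end{lemma}

\begin{proof}
By (N2), $A\neq\emptyset$. We use induction on $d+\#B$. The case $B=\emptyset$
is trivial, so let $B\neq\emptyset$. If $d=1$, then $B$ is a vertex or an edge
of a cycle, and $X[A]$ is a path. So let $d\geq 2$.

If $B-b$ were a missing facet of $\lk(b)$ for every $b\in B$, then $B$ would be
a missing facet of $X$. Choose $b\in B$ for which it is not. The induction
hypothesis, applied to $\lk(b)$ and its at most $d$ vertices in $B$, shows that
$L=\lk(b)[A]$ is connected.

Consider an edge path in $X[A+b]$ with endpoints in $A$. Each passage $a,b,a'$
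through $b$ may be replaced by a path from $a$ to $a'$ in $L$, and the two are
homotopic in the cone $b*L$. So the path can be deformed into $X[A]$, keeping
its endpoints fixed. Both conclusions hold for $X[A+b]$, by the induction
hypothesis applied to $X$ and the set $B-b$ of at most $d$ vertices. Hence they
hold for $X[A]$.
\end{proof}

\begin{remark}
The connectivity statement refines Barnette's theorem \cite{ba} that the edge
graph of $X$ is $(d+1)$-connected. It is known for simplicial polytopes, where
Pineda-Villavicencio \cite{pv} proves it by a similar induction through links.
Following the topology as vertices are added one at a time is the method of
Brehm and K\"uhnel \cite{bk}. It is combined with Van Kampen's theorem in
\cite{bd} and \cite{mn}.
\end{remark}

\section{The examples}

The complexes in this section are due to K\"uhnel \cite{ku}, K\"uhnel and
Lassmann \cite{kl}, and Bagchi and Datta \cite{bd}. Examples with $2d+4$
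vertices were found independently by Chestnut, Sapir and Swartz \cite{css}. We
follow \cite{bd}, with a shorter computation of the orientation.

\medskip

\noindent{\bf The construction.}
Let $d\geq 2$ and $m\geq 2d+3$. Put $F_i=\{i,i+1,\dots,i+d+1\}$, and let $M$ be
the complex with facets
\[
F_i\setminus\{i+j\},\qquad 1\leq i\leq m,\quad 1\leq j\leq d.
\]
Put $\sigma=\{1,\dots,d+1\}$ and $\sigma'=\{m+1,\dots,m+d+1\}$. Let $\varphi$
be a permutation of $\sigma$ such that
\begin{equation}\label{far}
m+i-\varphi(i)\geq 2d+3\quad\mbox{for all } i\in\sigma.
\end{equation}
Define $X_m(\varphi)$ by identifying the vertex $m+i$ of $M$ with $\varphi(i)$
for each $i\in\sigma$. Its vertices are $1,\dots,m$.

\begin{lemma}\label{bundle}
$X_m(\varphi)$ is a combinatorial triangulation of $S^{1,d-1}(0)$ if
$\sgn\varphi=(-1)^{md}$, and of $S^{1,d-1}(1)$ otherwise.
\end{lemma}

\begin{proof}
Start with $\partial F_1$ and, for $i=2,\dots,m$, subdivide the facet
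$\{i,\dots,i+d\}$ by the new vertex $i+d+1$. The resulting pl sphere is
$M\cup\{\sigma,\sigma'\}$. As $\sigma$ and $\sigma'$ are disjoint, $M$ is a pl
cylinder $S^{d-1}\times[0,1]$ with boundary
$\partial\sigma\sqcup\partial\sigma'$. We also see that two distinct vertices
of $M$ are adjacent exactly when they differ by at most $d+1$. So no edge joins
$\sigma$ to $\sigma'$ and, by (\ref{far}), identified vertices have no common
neighbour. The identification therefore glues $\partial\sigma'$ to
$\partial\sigma$ and identifies no other faces. Thus $X_m(\varphi)$ is a pl
$S^{d-1}$-bundle over the circle. There are two such bundles, and they are
distinguished by orientability \cite[pp.~134--135]{st}.

Orient each simplex by the increasing order of its vertices. In the boundary of
$\sum_{i=1}^m(-1)^{id}\langle F_i\rangle$ the faces $F_i\cap F_{i+1}$ cancel.
What remains is the cycle
\[
z+(-1)^{md}\langle\sigma'\rangle-\langle\sigma\rangle,
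\]
where $z$ is a sum of all the facets of $M$ with signs. So $\partial z$ is
supported on the boundary of $M$, and $\pm z$ are the two orientations of $M$.
In $X_m(\varphi)$, the chain $\partial z$ becomes
$(1-(-1)^{md}\sgn\varphi)\,\partial\langle\sigma\rangle$. The bundle is
orientable if and only if this is zero.
\end{proof}

{\em K\"uhnel's complex} is $K^d_{2d+3}=X_{2d+3}({\rm id})$. Its vertices are
the integers modulo $2d+3$, and its facets are the sets
\begin{equation}\label{facets}
\{k,k+1,\dots,k+d+1\}\setminus\{k+j\},\qquad
k\in\mathbb Z_{2d+3},\quad 1\leq j\leq d.
\end{equation}
By Lemma \ref{bundle}, it triangulates $S^{1,d-1}(\varepsilon)$ with
$\varepsilon\equiv d\pmod 2$. In particular, it is not simply connected.

Let $P(n)$ be the number of partitions of $n$. Let $P_\varepsilon(n)$ count
those in which the number of even parts is congruent to $\varepsilon$ modulo
$2$.

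\begin{theo}[Bagchi and Datta]\label{many}
For $d\geq 2$ and $\varepsilon\in\{0,1\}$, the bundle $S^{1,d-1}(\varepsilon)$
has at least $P_\varepsilon(d+1)$ non-isomorphic combinatorial triangulations
with $2d+4$ vertices. Moreover, $P_\varepsilon(d+1)\geq P(d)/2$, and
$P_\varepsilon(d+1)\sim e^{\pi\sqrt{2d/3}}/(8\sqrt3\,d)$ as $d\to\infty$.
\end{theo}

\begin{proof}
Given a partition $(p_1,\dots,p_k)$ counted by $P_\varepsilon(d+1)$, cut
$\sigma$ into intervals of sizes $p_1,\dots,p_k$. Let $\varphi$ act on each of
these intervals $\{r,\dots,s\}$ as the cycle $(r,r+1,\dots,s)$. Then
(\ref{far}) holds for $m=2d+4$, and $\sgn\varphi=(-1)^\varepsilon$. So
$X_{2d+4}(\varphi)$ triangulates $S^{1,d-1}(\varepsilon)$.

Any non-edge of this complex has the form $\{u,d+2+t\}$ with
$1\leq u\leq t\leq d+2$. The pair with $u=t=d+2$ is a non-edge. A pair with
$u=\varphi(i)$ is a non-edge exactly when $(2d+4+i)-(d+2+t)\geq d+2$, that is,
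when $t\leq i$. Now $\varphi(i)\leq t\leq i$ means that $i=s$, $u=r$ and
$r\leq t\leq s$ for one of the intervals. Hence the non-edges form disjoint
stars with $1,p_1,\dots,p_k$ edges, and the complex determines the partition.

Adjoining a part $1$, and increasing a largest part by $1$, are two injections
from the partitions of $d$ to those of $d+1$. The first keeps the parity of the
number of even parts, and the second changes it. So
$P_\varepsilon(d+1)\geq\max(P_0(d),P_1(d))\geq P(d)/2$ for both values of
$\varepsilon$, and hence also $P_\varepsilon(d+1)\leq P(d+1)-P(d)/2$. The last
claim now follows from the formula
$P(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ of Hardy and Ramanujan \cite{hr}.
\end{proof}

\section{Uniqueness of K\"uhnel's complex}

In the next three lemmas, $X$ is a non-simply connected normal
$d$-pseudomanifold, $d\geq 3$, whose vertex set $V$ has $n\leq 2d+3$ elements.

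\begin{defn}
A {\em block} is a set $A$ of $d+2$ vertices such that $X[A]$ is simply
connected. A vertex $x$ of a block $A$ is an {\em end} of $A$ if
$(V\setminus A)+x$ is also a block.
\end{defn}

The example to keep in mind is the block $\{k,\dots,k+d+1\}$ of $K^d_{2d+3}$,
with ends $k$ and $k+d+1$.

\begin{lemma}\label{complement}
If $X[A]$ is simply connected and $\#A\geq d+2$, then $V\setminus A$ is a
missing facet. Consequently, $\#A=d+2$ and $n=2d+3$.
\end{lemma}

\begin{proof}
The set $V\setminus A$ has at most $d+1$ elements, and
$\pi_1(X[A])\to\pi_1(X)$ is not onto. Apply Lemma \ref{delete}.
\end{proof}

\begin{lemma}\label{exists}
$X$ has a block.
\end{lemma}

\begin{proof}
Suppose not. Choose a $(d-2)$-face $\tau$ of least degree $k$, and let its link
be the cycle $c_1c_2\cdots c_k$. Put $S=\tau+c_2$. Then $S+c_1$ and $S+c_3$ are
facets, and their union is not a block. By Lemma \ref{glue}, $c_1c_3$ is an
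edge whose link avoids $S$. In particular, $\tau+c_1+c_3$ is not a face, so
$k\geq 4$.

Since $d\geq 3$, the edge $c_1c_3$ lies in a $(d-2)$-face $\tau'$. Together,
$\tau'$ and its link have at least $(d-1)+k$ vertices, and none of them is
among the $d$ vertices of $S$. Thus $2d-1+k\leq n\leq 2d+3$, and $k=4$. But
then Lemma \ref{glue} applies to $\tau+c_4$ in place of $S$, so $\tau'$ and its
link avoid $c_4$ as well. This gives $n\geq 2d+4$, a contradiction.
\end{proof}

These two lemmas already show that $n=2d+3$.

\begin{lemma}\label{ends}
Let $A$ be a block.
\begin{enumerate}
\item[$(a)$] $A$ has at least two ends.
\item[$(b)$] If $x,y$ are distinct ends of $A$, then $xy$ is an edge and
$\lk(xy)=\partial(A-x-y)$.
\item[$(c)$] Any three vertices of $A$ form a face.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{complement}, $B=V\setminus A$ is a missing facet.

$(a)$ For $x\in A$, let $t(x)$ be the number of $b\in B$ for which $B-b+x$ is a
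facet. Each of the $d+1$ faces $B-b$ lies in two facets, neither of which is
$B$. So
\[
\sum_{x\in A}t(x)=2d+2.
\]
If $t(x)=d+1$, then $\lk(x)=\partial B$ by (N1) and (N3), and $x$ is an
isolated vertex of the connected complex $X[A]$. This is impossible, so
$t(x)\leq d$ for all $x$. Therefore at least two of the $d+2$ vertices of $A$
have $t(x)\geq 2$, since otherwise the sum would be at most $d+(d+1)$.

If $t(x)\geq 2$, then $L=\lk(x)[B]$ contains two faces $B-b$ and $B-b'$ which
meet and cover $B$. So $L$ is connected. The complex $X[B+x]$ is the union of
the $(d-1)$-sphere $\partial B$ and the cone $x*L$, which intersect in $L$. As
$d\geq 3$, it is simply connected by Van Kampen's theorem. Thus $x$ is an end.

$(b)$ The set $B+x+y$ has $d+3$ elements, so $X[B+x+y]$ is not simply
connected, by Lemma \ref{complement}. By Lemma \ref{glue}, $xy$ is an edge
whose link has all its vertices in the $d$-set $A-x-y$. This link is a normal
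$(d-2)$-pseudomanifold, so it is $\partial(A-x-y)$ by (N2).

$(c)$ Take distinct ends $x,y$ of $A$. A triple containing both is a face by
$(b)$. Any other triple is a proper subset of $A-x$ or of $A-y$. These two sets
are missing facets, being the complements of the blocks $B+x$ and $B+y$.
\end{proof}

\begin{theo}\label{main}
Let $d\geq 3$, and let $X$ be a triangulated closed $d$-manifold or, more
generally, a normal $d$-pseudomanifold. If $X$ is not simply connected, then it
has at least $2d+3$ vertices, with equality if and only if it is isomorphic to
$K^d_{2d+3}$.
\end{theo}

\begin{proof}
Suppose that $X$ has $n\leq 2d+3$ vertices. By Lemmas \ref{complement} and
\ref{exists}, blocks exist and $n=2d+3$. Form a graph $\Gamma$ on the set of
blocks by joining two blocks when their union is $V$. Two such blocks have
exactly one common vertex, which we call the {\em label} of the edge. The edges
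at a block $A$ lead to the blocks $(V\setminus A)+x$, where the label $x$ runs
over the ends of $A$.

Distinct edges of $\Gamma$ have distinct labels. Indeed, let $AA'$ and $CC'$
both have label $x$, and let $y\neq x$ be another end of $A$. Since
$C\cup C'=V$, we may assume that $y\in C$. Lemma \ref{ends}$(c)$ for $C$ and
Lemma \ref{ends}$(b)$ for $A$ give
\[
C-x-y\subseteq V(\lk(xy))=A-x-y.
\]
So $C=A$, and then $C'=A'$.

By Lemma \ref{ends}$(a)$, all degrees in $\Gamma$ are at least two. So $\Gamma$
contains a cycle $A_0A_1\cdots A_{\ell-1}$. Read indices modulo $\ell$, and let
$v_i$ be the label of $A_iA_{i+1}$. In the step from $A_i$ to $A_{i+1}$, the
vertex $v_i$ stays in the block, and every other vertex of $X$ either enters or
leaves. In one round of the cycle, each vertex makes an even number of such
moves. The vertex $v_0$ makes $\ell-1$ moves, so $\ell$ is odd. A vertex
different from all the $v_i$ would make $\ell$ moves, so there is no such
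vertex. Hence $\ell=2d+3$.

The blocks of the cycle which contain $v_j$ are
$A_{j+1},A_{j+3},\dots,A_{j+\ell}=A_j$. Equivalently,
\[
A_i=\{v_i,v_{i+2},\dots,v_{i+2d+2}\}.
\]
Here $v_i$ and $v_{i+2d+2}=v_{i-1}$ are ends of $A_i$. Since $2d+3$ is odd, we
may identify $V$ with $\mathbb Z_{2d+3}$ by giving $v_{2k}$ the name $k$. Then
$\{k,k+1,\dots,k+d+1\}$ is a block with ends $k$ and $k+d+1$, for every $k$. By
Lemma \ref{ends}$(b)$, all the sets (\ref{facets}) are facets of $X$. Thus
$K^d_{2d+3}\subseteq X$, and equality follows from (N3).
\end{proof}

\begin{remark}
For triangulated manifolds, Theorem \ref{main} is the theorem of Bagchi and
Datta \cite[Lemma 4.2 and Theorem 4]{bd}. The inequality for combinatorial
manifolds goes back to Brehm and K\"uhnel \cite{bk}. Our Lemmas
\ref{complement} and \ref{exists} are modelled on Lemmas 4.2 and 4.3 of
\cite{bd}. The first of those treats a facet plus a vertex, using Alexander
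duality. The second contains the idea of bounding the link of the edge which
joins the tips of two adjacent facets. Choosing $\tau$ of least degree removes
its appeal to a classification of small pseudomanifolds, and also its separate
analysis of $d=3$. The parity count in the proof of Theorem \ref{main} is the
familiar one for cycles in the Kneser graph of $(d+1)$-subsets of a
$(2d+3)$-set.
\end{remark}

\begin{cor}\label{minimal}
Let $d\geq 2$ and $\varepsilon\in\{0,1\}$.
\begin{enumerate}
\item[$(a)$] If $\varepsilon\equiv d\pmod 2$, then $K^d_{2d+3}$ is the only
vertex-minimal triangulation of $S^{1,d-1}(\varepsilon)$.
\item[$(b)$] Otherwise, the vertex-minimal triangulations of
$S^{1,d-1}(\varepsilon)$ have $2d+4$ vertices, and there are at least
$\max(2,P_\varepsilon(d+1))$ of them up to isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
Neither bundle is simply connected, and $K^d_{2d+3}$ triangulates only the one
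with $\varepsilon\equiv d\pmod 2$. For $d\geq 3$, both parts therefore follow
from Theorems \ref{many} and \ref{main}, since $P(d)/2>1$. For $d=2$, we quote
the known lists of small surfaces \cite{ce,lu}: the torus needs seven vertices
and has one triangulation with seven, while the Klein bottle needs eight and
has six triangulations with eight.
\end{proof}

We close by comparing the proof of Theorem \ref{main} with earlier ones. After
finding one missing facet, Bagchi and Datta \cite{bd} cut the manifold along
it, recognize a stacked sphere by the equality case of the Lower Bound Theorem,
and classify the $(3d+4)$-vertex stacked spheres to which a handle can be
added. Lemma \ref{ends} and the graph $\Gamma$ replace all three steps.
Chestnut, Sapir and Swartz \cite{css} independently proved uniqueness for
homology manifolds of dimension $d\geq 4$, under conditions on the first two
Betti numbers. They too reduce to a stacked sphere with a handle, by a lower
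bound theorem of Swartz, and they then move the cut one vertex at a time. Singh
\cite{si} gave a short deduction for $d\geq 4$ and
$\beta_1(X;\mathbb Z_2)\neq 0$. As we do, he reads the labelling off a cycle of
$(d+2)$-sets whose triples are faces. He obtains these sets from the equality
case of a lower bound which rests on work of Novik and Swartz \cite{ns},
together with a filling theorem for manifolds with stacked vertex links.
Finally, for normal pseudomanifolds, the inequality in Theorem \ref{main} also
follows from the bound of Murai and Novik \cite{mn} on the number of edges in
terms of $\pi_1$. For $d\geq 4$, the equality case of their bound reduces
uniqueness to the case of manifolds.

\end{document}
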